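\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\fG}{\mathfrak G}
\newcommand{\A}{\mathbf A_{\mathbf p}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bB}{\mathbf B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
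\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Near-extremizers for Heisenberg groups]
{Near-extremizers of Young's inequality\\ for Heisenberg groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ proved that a triple of functions that nearly extremizes Young's
convolution inequality on a Heisenberg group is close, up to symmetries, to a
triple of diffuse Gaussians. We deduce this directly from the classical
description of the cases of equality in Euclidean space.

The proof consists of a weak compactness argument near the Gaussians and a
deformation obtained by optional stopping. It uses no stability theorem for
Euclidean groups and no approximate functional equations.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of Christ's characterization \cite{christH} of
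near-extremizers of Young's inequality for Heisenberg groups, for complex-valued
functions and all non-endpoint exponents. We recall the Euclidean and Heisenberg
inequalities in this section, and state the theorem in the next. As in
\cite{christH}, the conclusion is qualitative.

There are two steps. First, given a small $\eps>0$, a sufficiently good
near-extremizer cannot lie at distance exactly $\eps$ from the diffuse Gaussians.
Second, a near-extremizer can be deformed continuously, through near-extremizers,
toward the Gaussians. The distance cannot cross $\eps$ along the way, so it was
less than $\eps$ at the start. Besides Theorem~\ref{thm:euclid} below, the tools
are uniform convexity of $L^p$ and the optional stopping theorem.

\subsection{Young's inequality for Euclidean groups}

Fix $\bp=(p_1,p_2,p_3)\in(1,\infty)^3$ with $\sum_jp_j^{-1}=2$, and let $p_j'$ be
the conjugate exponents. By a \emph{triple} we mean $\bff=(f_1,f_2,f_3)$ with
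complex-valued $0\ne f_j\in L^{p_j}$. The norm of a function with index $j$ is
always its $L^{p_j}$ norm, and $\norm{\bff}=\prod_j\norm{f_j}$. Convergence of
triples means norm convergence of each component. Put
\[
\Lambda_m=\{\by\in(\R^m)^3:y_1+y_2+y_3=0\},\qquad
\T_{\R^m}(\bff)=\int_{\Lambda_m}\prod_jf_j(y_j)\,dy_1\,dy_2,
\]
and
\[
\A=\prod_jp_j^{1/(2p_j)}(p_j')^{-1/(2p_j')},\qquad
\gamma_j=p_j'/p_1',\qquad g_j(y)=e^{-\gamma_j|y|^2}.
\]
We write $\bg=(g_1,g_2,g_3)$ in every dimension. The following theorem is due to
Beckner \cite{beckner} and to Brascamp and Lieb \cite{BL}. For the cases of
equality see also \cite{lieb} and \cite[\S4.2]{LL}.

\begin{theorem}\label{thm:euclid}
Every triple on $\R^m$ satisfies $|\T_{\R^m}(\bff)|\le\A^m\norm{\bff}$.
Equality holds if and only if
\[
f_j(y)=c_j\,g_j\big(M(y+a_j)\big)\,e^{i\xi\cdot y}
\]
for some $c_j\in\CC\setminus\{0\}$, $\ba\in\Lambda_m$, $\xi\in\R^m$ and invertible
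real matrix $M$.
\end{theorem}

Christ \cite{christE} showed that near equality forces $\bff$ to be close to one of
these extremizers. His proof is long, and rests on an inverse theorem for the
Riesz--Sobolev inequality. Stability theorems for more general Brascamp--Lieb
inequalities have recently been obtained by Bennett and Christ \cite{BC} for
exponents in $(1,2)$, and by Ammari \cite{ammari} and Ammari and Figalli \cite{AF}
for nonnegative functions. None of these results is used here.

\subsection{Young's inequality for Heisenberg groups}

For $d\ge1$, let $\HH^d$ be $\R^{2d}\times\R$ with the product
\[
(x,t)(x',t')=(x+x',\,t+t'+\sigma(x,x')),\qquad
\sigma(x,x')=\sum_{i=1}^d(x_ix'_{i+d}-x_{i+d}x'_i),
\]
and let
\[
\T_{\HH^d}(\bff)=\iint f_1(z_1)f_2(z_2)f_3(z_2^{-1}z_1^{-1})\,dz_1\,dz_2 .
\]
By work of Klein and Russo \cite{KR} and Beckner \cite{beckner95}, the inequality
$|\T_{\HH^d}(\bff)|\le\A^{2d+1}\norm{\bff}$ holds, and its constant is optimal but
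not attained.

The analysis of near-extremizers in \cite{christH} applies the theorem of
\cite{christE} on $\R^{2d}$ and on the cosets of the center. It then solves
approximate functional equations, first for the moduli and afterwards for the
phases. O'Neill \cite{oneill} obtained the sharp rate for $\bp\in(1,2)^3$, taking
Christ's theorem as his starting point. We know of no other proof of that theorem.

Several of our ideas have earlier sources. Passing from local to global stability
along a continuous path is a device of \cite{christRS} and \cite{DEFFL}. Closest to
us is the scheme of Ammari and Figalli \cite[\S1.2]{AF} for inequalities without
extremizers, in which the nearby Gaussian is normalized and the functional is
allowed to vary. We follow that scheme, but carry out its two steps differently.
Their local step uses a spectral gap. Ours splits off a weak limit, in the spirit
of \cite{BrL}, and compares exponents. Their path convolves nonnegative densities
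with Gaussians. Ours multiplies by Gaussians with moving centers, which
accommodates both complex phases and the Heisenberg product.

Multiplication by translated Gaussians underlies Ball's inequality
\cite[Lemma~6.1]{BCCT}, and has been used to find sharp constants on Lie groups in
\cite{BBBCF,QX}. We move the centers by Brownian motion, as in Neveu's proof of
hypercontractivity \cite{neveu} and Eldan's stochastic localization \cite{eldan}.
The resulting supermartingale is a form of the heat flow monotonicity of
\cite{CLL,BCCT}. Finally, the forms in \S\ref{sec:nonexist} and the distance in
\S\ref{sec:distance} are variants of those in \cite{oneill}.

\section{Definitions and main theorem}

The definitions in this section come from \cite{christH}.

\subsection{Symmetries}

Let $\fG(\HH^d)$ be the group generated by five families of operations on triples.
The first four are the substitutions $f_j\mapsto f_j\circ\psi_j$, where
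\begin{enumerate}
\item[(i)] $\psi_j(x,t)=(rx,r^2t)$ with $r>0$;
\item[(ii)] $\psi_j(z)=u_jzu_{j+1}^{-1}$ with $u_j\in\HH^d$ and $u_4=u_1$;
\item[(iii)] $\psi_j(x,t)=(Sx,t)$ with $S$ symplectic, that is, linear and
preserving $\sigma$;
\item[(iv)] $\psi_j(x,t)=(x,t+\varphi_j(x))$ with $\varphi_j$ real, affine, and
such that $\sum_j\varphi_j(x_j)=0$ on $\Lambda_{2d}$.
\end{enumerate}
The last consists of the modulations
\begin{enumerate}
\item[(v)] $f_j\mapsto e^{i\xi\cdot x}f_j$ with $\xi\in\R^{2d}$.
\end{enumerate}
Each operation acts on each $L^{p_j}$ as a multiple of an isometry, and preserves
$|\T_{\HH^d}(\bff)|/\norm{\bff}$.

\subsection{Diffuse Gaussians}

\begin{definition}\label{def:diffuse}
A triple is \emph{$\bp$--compatible and $\eps$--diffuse} if, up to a nonzero complex
factor in each component, it is the image under an element of $\fG(\HH^d)$ of a
triple
\[
e^{-|L_jx|^2}e^{-a_jt^2}e^{ibt},\qquad L_j=\gamma_j^{1/2}L,\quad a_j=\gamma_ja,
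\]
where $L$ is invertible, $a>0$, $b\in\R$, and
$\max(a_j^{1/2},a_j,|b|)\norm{L_j^{-1}}^2\le\eps$ for each $j$.
\end{definition}

\subsection{Main theorem}

\begin{theorem}[Christ \cite{christH}]\label{thm:main}
Given $d$ and $\bp$, there is a function $\eps(\delta)$, tending to $0$ as
$\delta\to0$, for which the following holds. If $\delta\in(0,1)$ and a triple
$\bff$ on $\HH^d$ satisfies
\[
|\T_{\HH^d}(\bff)|\ge(1-\delta)\A^{2d+1}\norm{\bff},
\]
then some $\bp$--compatible $\eps(\delta)$--diffuse triple $\bG$ satisfies
\[
\norm{f_j-G_j}<\eps(\delta)\norm{f_j}\qquad\text{for }j=1,2,3.
\]
\end{theorem}

Endpoint exponents are tacitly excluded in \cite{christH} too, and they must be. If
$p_3=1$ then $\A=1$, and one gets near-extremizers by taking $f_1=f_2$ to be the
indicator function of the unit ball and $f_3$ an approximate identity.

\section{Nonexistence of extremizers}\label{sec:nonexist}

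We let the group law vary. Throughout, $\omega$ and $\beta$ denote real
antisymmetric bilinear forms on $\R^{2d}$, possibly degenerate, and
$\norm{\omega}=\sup_{|x|,|x'|\le1}|\omega(x,x')|$. Define
\[
T_{\omega,\beta}(\bff)=\A^{-(2d+1)}\iint e^{-i\beta(x_1,x_2)}\prod_jf_j(z_j)\,dz_1\,dz_2,
\]
where the points $z_j=(x_j,t_j)$ are related by
\begin{equation}\label{eq:constraint}
x_1+x_2+x_3=0,\qquad t_1+t_2+t_3+\omega(x_1,x_2)=0 .
\end{equation}
Any two of the $z_j$ can serve as the variables of integration, with Jacobian $1$.
The third is then a polynomial in these two and $\omega$. Put
\[
\Phi_{\omega,\beta}(\bff)=|T_{\omega,\beta}(\bff)|/\norm{\bff},\qquad
\Phi_\omega=\Phi_{\omega,0}.
\]
Thus $\Phi_\sigma$ corresponds to $\HH^d$ and $\Phi_0$ to $\R^{2d+1}$. The parameter
$\beta$ accounts for modulation in $t$, since
\begin{equation}\label{eq:modulate}
\Phi_\omega(e^{ibt}\bff)=\Phi_{\omega,b\omega}(\bff).
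\end{equation}
The next lemma adapts the known proof that $\HH^d$ has no extremizers; compare
\cite[\S5]{christH}.

\begin{lemma}\label{lem:rigid}
$\Phi_{\omega,\beta}(\bff)$ is at most $1$, and is jointly continuous in
$(\omega,\beta,\bff)$. If it equals $1$ then $\omega=\beta=0$.
\end{lemma}

\begin{proof}
Let $F_j(x)=\norm{f_j(x,\cdot)}$. Theorem~\ref{thm:euclid}, applied in $t$ and then
in $x$, gives
\begin{equation}\label{eq:chain}
|T_{\omega,\beta}(\bff)|\le T_{\omega,0}(|f_1|,|f_2|,|f_3|)
\le\A^{-2d}\,\T_{\R^{2d}}(F_1,F_2,F_3)\le\norm{\bff}.
\end{equation}
Continuity in $(\omega,\beta)$ is clear when $f_j\in C_c$, and joint continuity
follows from this uniform bound.

For the last assertion, observe that an antisymmetric bilinear form $\vartheta$ on
$\R^m$ must vanish if there are real functions $\alpha_j$ with
\begin{equation}\label{eq:coboundary}
\alpha_1(y)+\alpha_2(y')+\alpha_3(-y-y')+\vartheta(y,y')\in2\pi\Z
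\quad\text{for a.e. }(y,y').
\end{equation}
Indeed, exchanging $y$ with $y'$ and subtracting gives
$2\vartheta(y,y')\equiv\alpha(y')-\alpha(y)$ modulo $2\pi$, where
$\alpha=\alpha_1-\alpha_2$. So the polynomial
$\vartheta(y,y')+\vartheta(y',y'')+\vartheta(y'',y)$ lies in $\pi\Z$ almost
everywhere, and hence is identically zero. Now take $y''=0$.

Suppose that equality holds throughout \eqref{eq:chain}. Then the $F_j$ are
Gaussians, so they are positive a.e. For a.e. $\bx\in\Lambda_{2d}$ the slices
$|f_j(x_j,\cdot)|$, with the third translated by $\omega(x_1,x_2)$, form an
extremizer on $\R$. The slices are therefore Gaussians, whose centers
$\alpha_j(x_j)$ satisfy $\sum_j\alpha_j(x_j)+\omega(x_1,x_2)=0$. Hence $\omega=0$.

Now $(|f_1|,|f_2|,|f_3|)$ is an extremizer on $\R^{2d+1}$, so $f_j\ne0$ a.e. We may
assume that $T_{0,\beta}(\bff)>0$. Equality in the first step of \eqref{eq:chain}
then gives \eqref{eq:coboundary} on $\R^{2d+1}$, with $\alpha_j=\arg f_j$ and
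$\vartheta=-\beta$. Hence $\beta=0$.
\end{proof}

\section{Distance to the diffuse Gaussians}\label{sec:distance}

Replacing $\sigma$ by $\omega$ in the product of $\HH^d$ defines a group
$\HH_\omega$. Let $\fG_\omega$ be generated by the operations (i), (ii), (iv), (v),
with (ii) taken in $\HH_\omega$, and by multiplication of the components by nonzero
scalars. It preserves $\Phi_\omega$. For invertible $L$ and real $b$, put
\[
\omega_L(x,x')=\omega(L^{-1}x,L^{-1}x'),\qquad G^{L,b}_j(x,t)=g_j(Lx,t)e^{ibt}.
\]

\begin{definition}
$\cG_\omega(\eps)$ is the union of the $\fG_\omega$--orbits of all $\bG^{L,b}$ with
$(1+|b|)\norm{\omega_L}\le\eps$. The \emph{distance} $D_\omega(\bff)$ is the infimum
of those $\eps>0$ for which some $\bG\in\cG_\omega(\eps)$ satisfies
$\norm{f_j-G_j}\le\eps\norm{f_j}$ for all $j$.
\end{definition}

$D_\omega$ is at most $1$ and is $\fG_\omega$--invariant. On triples of unit
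vectors it is $1$--Lipschitz for the metric $\max_j\norm{f_j-f'_j}$, so it is
continuous. The isomorphism $(x,t)\mapsto(Lx,t)$ from $\HH_\omega$ to
$\HH_{\omega_L}$ respects each family of operations, whence
\begin{equation}\label{eq:transport}
\Phi_\omega(\bff)=\Phi_{\omega_L}(\bh),\quad D_\omega(\bff)=D_{\omega_L}(\bh)
\qquad\text{if }f_j(x,t)=h_j(Lx,t).
\end{equation}

We will use one particular operation of type (ii). Given $\ba\in\Lambda_{2d}$, take
$u_1=0$, $u_2=(-a_1,0)$ and $u_3=(a_3,0)$. Then
\begin{equation}\label{eq:translate}
\psi_j(x,t)=(x+a_j,\,t+\ell_j(x)),
\end{equation}
where
\[
\ell_1(x)=\omega(x,a_1),\quad
\ell_2(x)=\omega(x,a_1-a_3)+\omega(a_1,a_3),\quad
\ell_3(x)=\omega(a_3,x).
\]
These affine functions satisfy
\begin{equation}\label{eq:ell}
\sum_j\ell_j(x_j)=\omega(x_1,x_2)-\omega(a_1+x_1,a_2+x_2)
\qquad\text{for }\bx\in\Lambda_{2d}.
\end{equation}

\begin{lemma}\label{lem:usc}
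For every $\eps>0$, $\cG_0(\eps)$ is the set of extremizers on $\R^{2d+1}$. If
triples $\bh^n$ converge to a triple $\bh$ and $(1+|b_n|)\norm{\omega_n}\to0$, then
\[
\limsup_{n\to\infty}D_{\omega_n}(e^{ib_nt}\bh^n)\le D_0(\bh).
\]
\end{lemma}

\begin{proof}
Elements of $\cG_0(\eps)$ are extremizers by Theorem~\ref{thm:euclid}. Conversely,
let $\bH$ be an extremizer. Completing the square in $t$ gives
$H_j(x,t)=K_j(x+a_j,t)$, where $\ba\in\Lambda_{2d}$ and
\[
K_j(x,t)=c_j\,g_j\big(Lx,\,r^2(t+\varphi_j(x))\big)\,e^{i(\xi\cdot x+\eta t)}
\]
with $\varphi_j$ as in (iv). The $\varphi_j$ have a common linear part. So for any
$b$, the triple $e^{ibt}\bK$ is obtained from $\bG^{L/r,\,(b+\eta)/r^2}$ by (i),
(iv), (v) and scalar multiplications. Taking $b=0$ and translating shows that
$\bH\in\cG_0(\eps)$.

Taking $b=b_n$ shows that $e^{ib_nt}\bK\in\cG_{\omega_n}(\eps_n)$ for some
$\eps_n\to0$. Apply \eqref{eq:translate} with $\omega=\omega_n$. We find that
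$\cG_{\omega_n}(\eps_n)$ contains $e^{ib_nt}\bH^n$, where
\[
H^n_j(x,t)=e^{ib_n\ell_j^n(x)}H_j(x,t+\ell^n_j(x)).
\]
The coefficients of $\ell_j^n$ and of $b_n\ell_j^n$ tend to $0$, so $\bH^n\to\bH$ by
dominated convergence. The limit superior in the statement is thus at most
$\max_j\norm{h_j-H_j}/\norm{h_j}$. Take the infimum over $\bH$.
\end{proof}

\section{Two ingredients}

The two steps described in the introduction are as follows. They are proved in
\S\ref{sec:gap} and \S\ref{sec:path}, respectively.

\begin{proposition}\label{prop:gap}
For each sufficiently small $\eps>0$ there is $\kappa\in(0,1)$ such that, for all
$\omega$ and $\bff$,
\[
\Phi_\omega(\bff)>\kappa\ \Longrightarrow\ D_\omega(\bff)\ne\eps .
\]
\end{proposition}

\begin{proposition}\label{prop:path}
Let $f_j\in C_c(\R^{2d+1})$ and $\Phi_\omega(\bff)>\kappa>0$. There is a continuous
path of triples $\bh^s$, $0\le s\le1$, such that $\bh^0=\bff$ and
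\[
\Phi_{(1-s)\omega}(\bh^s)>\kappa\qquad\text{for all }s\in[0,1].
\]
If $\omega=0$, the path can be chosen to end at an extremizer.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}

Let $\eps,\kappa$ be as in Proposition~\ref{prop:gap}. We claim that for all
$\omega$ and $\bff$,
\begin{equation}\label{eq:claim}
\Phi_\omega(\bff)>\kappa\ \Longrightarrow\ D_\omega(\bff)<\eps .
\end{equation}
For each $\omega$ it suffices to treat $f_j\in C_c$. Density then gives
$D_\omega(\bff)\le\eps$ in general, and Proposition~\ref{prop:gap} excludes
equality. So let $\bh^s$ be the path given by Proposition~\ref{prop:path}, and put
$\phi(s)=D_{(1-s)\omega}(\bh^s)$. By Proposition~\ref{prop:gap}, $\phi$ never takes
the value $\eps$.

If $\omega=0$ then $\phi$ is continuous on $[0,1]$, and we can arrange that
$\phi(1)=0$. Hence $\phi(0)<\eps$. This proves \eqref{eq:claim} for $\omega=0$.

For general $\omega$ we have $\Phi_0(\bh^1)>\kappa$, so $\phi(1)<\eps$ by the case
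just proved. By Lemma~\ref{lem:usc}, $\phi(s)<\eps$ for $s$ near $1$. Moreover
$\phi$ is continuous on $[0,1)$, by \eqref{eq:transport} with $L=(1-s)^{-1/2}I$.
Again $\phi(0)<\eps$, and \eqref{eq:claim} is proved.

Since $\eps$ can be taken arbitrarily small,
\[
\eps_1(\delta)=\delta+\sup\{D_\sigma(\bff):\Phi_\sigma(\bff)\ge1-\delta\}
\]
tends to $0$ with $\delta$. For $\bff$ as in the theorem there is
$\bG\in\cG_\sigma(\eps_1(\delta))$ with $\norm{f_j-G_j}<\eps_1(\delta)\norm{f_j}$.
By Lemma~\ref{lem:matrix}, below, $\bG$ is $\bp$--compatible and
$C\eps_1(\delta)$--diffuse. Take $\eps(\delta)=C\eps_1(\delta)$. \qed

\begin{remark}
The proof of \eqref{eq:claim} does not use that the number of $x$ variables is
even. Its case $\omega=0$ therefore reproves the Euclidean theorem of
\cite{christE}.
\end{remark}

\section{Compactness near the Gaussians}\label{sec:gap}

We use uniform convexity in the following standard form \cite{hanner,BCL}. If
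$1<p<\infty$, there is $c_p>0$ such that
\begin{equation}\label{eq:convex}
\norm{\tfrac12(u+v)}_p\le1-c_p\norm{u-v}_p^{\max(p,2)}
\qquad\text{whenever }\norm{u}_p,\norm{v}_p\le1 .
\end{equation}

\begin{lemma}\label{lem:compact}
There is $\Delta_0>0$, depending only on $\bp$, with the following property. Let
$(\omega_n,\beta_n)$ be bounded, let $\norm{h^n_j}=1$, and suppose that
$\Phi_{\omega_n,\beta_n}(\bh^n)\to1$. If $h_j^n\to h_j$ weakly for each $j$ and
$\Delta=1-\prod_j\norm{h_j}<\Delta_0$, then $h_j^n\to h_j$ in norm.
\end{lemma}

\begin{proof}
Write $T_n=T_{\omega_n,\beta_n}$, $r^n_j=h^n_j-h_j$, $q_j=\max(p_j,2)$, and
\[
\rho_j=\limsup_n\norm{r^n_j},\qquad
\theta_j=\lim_{R\to\infty}\limsup_n\norm{\one_{|z|>R}\,r^n_j}.
\]
Note that $1-\Delta\le\norm{h_j}\le1$. Since $\frac12(h_j^n+h_j)\to h_j$ weakly,
\eqref{eq:convex} gives $\norm{h_j}\le1-c_{p_j}\rho_j^{q_j}$. Weak lower
semicontinuity of the norm on the balls $|z|\le R$ gives
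$\theta_j^{p_j}\le1-\norm{h_j}^{p_j}$. Hence
\begin{equation}\label{eq:loss}
\rho_j\le C\Delta^{1/q_j},\qquad\theta_j\le C\Delta^{1/p_j},
\end{equation}
with $C$ depending only on $\bp$.

Next we claim that $T_n(v_1,u^n_2,w^n_3)\to0$ if $v_1$ is fixed, $u_2^n$ tends
weakly to $0$ and is supported in a fixed ball, and $w_3^n$ is bounded in norm. By
\eqref{eq:chain} we may assume that $v_1\in C_c$, and by passing to subsequences,
that $(\omega_n,\beta_n)$ converges. With $z_1$ determined by
\eqref{eq:constraint}, the functions
\[
z_3\longmapsto\int v_1(z_1)e^{-i\beta_n(x_1,x_2)}u_2^n(z_2)\,dz_2
\]
are uniformly bounded and supported in a fixed ball. They tend to $0$ pointwise,
because for fixed $z_3$ the factor multiplying $u_2^n$ converges uniformly on
bounded sets. So they tend to $0$ in $L^{p_3'}$, which proves the claim. It holds
equally with the indices permuted.

Substitute $h_j^n=h_j+r_j^n$ and expand $T_n(\bh^n)$ into eight terms. By
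\eqref{eq:chain}, the term with no $r^n_j$ has modulus at most $1-\Delta$, and the
term with three has modulus at most $\rho_1\rho_2\rho_3+o(1)$. A term with exactly
one $r_j^n$ tends to $0$. Indeed, once the other two functions are approximated by
compactly supported ones, only the restriction of $r^n_j$ to a fixed ball matters,
and the claim applies. In a term with exactly two, $r^n_i$ and $r^n_j$, the claim
allows us to restrict both to $|z|>R$, for any $R$, with error $o(1)$. Such a term
has modulus at most $\theta_i\theta_j+o(1)$. Since $|T_n(\bh^n)|\to1$, we conclude
from \eqref{eq:loss} that
\[
\Delta\le\rho_1\rho_2\rho_3+\sum_{i<j}\theta_i\theta_j
\le C\Delta^{1/q_1+1/q_2+1/q_3}+C\sum_{i<j}\Delta^{1/p_i+1/p_j}.
\]

All the exponents on the right exceed $1$. For $1/p_i+1/p_j=2-1/p_k>1$, where $k$ is
the third index, and this forces at least two of the $q_j$ to equal $2$. Thus if
$\Delta_0$ is small enough then $\Delta=0$, and $\rho_j=0$ by \eqref{eq:loss}.
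\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $\eps<\frac14$ be so small that $1-(1-4\eps)^3<\Delta_0$. If no $\kappa$ works,
there are $\omega_n,\bff^n$ with $\Phi_{\omega_n}(\bff^n)\to1$ and
$D_{\omega_n}(\bff^n)=\eps$. Using $\fG_{\omega_n}$, and then \eqref{eq:transport}
to make $L=I$, we may assume that $\bff^n=e^{ib_nt}\bh^n$, where
\[
\norm{h^n_j}=1,\qquad\norm{h^n_j-c^n_jg_j}\le2\eps,\qquad
(1+|b_n|)\norm{\omega_n}\le2\eps
\]
for some scalars $c_j^n$. Pass to a subsequence along which $\omega_n\to\omega$,
$b_n\omega_n\to\beta$, $c^n_j\to c_j$, and $h^n_j\to h_j$ weakly. Then
$\norm{h_j}\ge\norm{c_jg_j}-2\eps\ge1-4\eps$.

By \eqref{eq:modulate} and Lemma~\ref{lem:compact}, $\bh^n\to\bh$. By
Lemma~\ref{lem:rigid}, $\Phi_{\omega,\beta}(\bh)=1$ and so $\omega=\beta=0$. Thus
$(1+|b_n|)\norm{\omega_n}\to0$, and $\bh$ is an extremizer on $\R^{2d+1}$. Now
Lemma~\ref{lem:usc} gives $D_{\omega_n}(\bff^n)\to0$, a contradiction.
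\end{proof}

\section{Construction of the deformation}\label{sec:path}

Let $\mu$ be the Gaussian probability measure on $\Lambda_m$ with density
proportional to $\prod_jg_j(y_j)$, and let $\mu_j$ be the law of $y_j$ under $\mu$.
The density of $\mu_j$ is proportional to $g_j^{p_j}$. For $j=3$, say, this holds
because $\gamma_1^{-1}+\gamma_2^{-1}=((p_3-1)\gamma_3)^{-1}$, so that $g_1*g_2$ is a
multiple of $g_3^{p_3-1}$. Since $\T_{\R^m}(\bg)=\A^m\norm{\bg}$, Young's inequality
for the functions $v_jg_j$ reads
\begin{equation}\label{eq:gaussyoung}
\Big|\int\prod_jv_j(y_j)\,d\mu(\by)\Big|\le\prod_j\norm{v_j}_{L^{p_j}(\mu_j)}.
\end{equation}

\begin{lemma}\label{lem:stop}
Let $u:\Lambda_m\to\CC$ and $w_j:\R^m\to[0,\infty)$ be bounded and continuous, and
let $\kappa>0$. For $s\in[0,1]$ and $\ba\in\Lambda_m$ put
\begin{gather*}
U(s,\ba)=\int u(\ba+\sqrt{1-s}\,\by)\,d\mu(\by),\qquad
W(s,\ba)=\prod_jW_j(s,a_j),\\
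W_j(s,a)=\Big(\int w_j(a+\sqrt{1-s}\,y)^{p_j}\,d\mu_j(y)\Big)^{1/p_j}.
\end{gather*}
If $|U(0,0)|>\kappa W(0,0)$, then there is a continuous path
$\ba:[0,1]\to\Lambda_m$ with $\ba(0)=0$ such that
$|U(s,\ba(s))|>\kappa W(s,\ba(s))$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\bB=(B_1,B_2,B_3)$ be the Brownian motion in $\Lambda_m$ for which $\bB(0)=0$
and $\bB(1)$ has law $\mu$, and let $(\mathcal F_s)$ be its filtration. The
processes $U(s,\bB(s))$ and $W_j(s,B_j(s))^{p_j}$ are the conditional expectations
of $u(\bB(1))$ and $w_j(B_j(1))^{p_j}$ given $\mathcal F_s$. They are therefore
martingales, and they are bounded and continuous. For $s<s'$, apply
\eqref{eq:gaussyoung} to $v_j(y)=W_j(s',B_j(s)+\sqrt{s'-s}\,y)$ to get
\[
\E\big[W(s',\bB(s'))\,\big|\,\mathcal F_s\big]
\le\prod_j\E\big[W_j(s',B_j(s'))^{p_j}\,\big|\,\mathcal F_s\big]^{1/p_j}
=W(s,\bB(s)).
\]
So $W(s,\bB(s))$ is a bounded continuous supermartingale.

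Suppose that no path as in the statement exists. Then every Brownian path has a
first time $\tau\in[0,1]$ at which
$|U(\tau,\bB(\tau))|\le\kappa W(\tau,\bB(\tau))$. By optional stopping,
\[
|U(0,0)|=|\E\,U(\tau,\bB(\tau))|\le\kappa\,\E\,W(\tau,\bB(\tau))\le\kappa W(0,0),
\]
contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Write $\rho=\sqrt{1-s}$. We will choose $m,u,w_j$, and functions
$h_j^{s,\ba}\in L^{p_j}$ depending continuously on
$(s,\ba)\in[0,1]\times\Lambda_m$, such that $\bh^{0,0}=\bff$ and
\begin{equation}\label{eq:UW}
T_{\rho^2\omega,0}(\bh^{s,\ba})=\norm{\bg}\,U(s,\ba),\qquad
\norm{\bh^{s,\ba}}=\norm{\bg}\,W(s,\ba),
\end{equation}
where $\norm{\bg}$ is computed on $\R^m$. Lemma~\ref{lem:stop} then supplies the
required path $\bh^s=\bh^{s,\ba(s)}$. No component of $\bh^s$ vanishes, since
$U(s,\ba(s))\ne0$.

If $\omega=0$, take $m=2d+1$ and write $f_j=k_jg_j$, so that $k_j\in C_c$. Put
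\[
h_j^{s,\ba}(z)=k_j(a_j+\rho z)\,g_j(z),\qquad
u(\mathbf z)=\prod_jk_j(z_j),\qquad w_j=|k_j|.
\]
Then \eqref{eq:UW} follows from the formulas for the densities of $\mu$ and
$\mu_j$, and continuity follows from dominated convergence. At $s=1$ each component
is a constant multiple of $g_j$, so the path ends at an extremizer.

If $\omega\ne0$, do the same in the variable $x$ alone. Take $m=2d$ and write
$f_j(x,t)=k_j(x,t)g_j(x)$. With $\ell_j$ associated to $\ba$ and $\omega$ as in
\eqref{eq:translate}, put
\begin{gather*}
h_j^{s,\ba}(x,t)=k_j\big(a_j+\rho x,\,t+\ell_j(\rho x)\big)\,g_j(x),\qquad
w_j(x)=\norm{k_j(x,\cdot)},\\
u(\bx)=\A^{-1}\iint k_1(x_1,t_1)\,k_2(x_2,t_2)\,
k_3\big(x_3,-t_1-t_2-\omega(x_1,x_2)\big)\,dt_1\,dt_2 .
\end{gather*}
Since $k_j\in C_c$, the functions $u,w_j$ are bounded and continuous. For fixed
$x$, the slice $h_j^{s,\ba}(x,\cdot)\in L^{p_j}(\R)$ is continuous in $(s,\ba)$ and
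has norm $w_j(a_j+\rho x)g_j(x)$. This gives the second identity in \eqref{eq:UW},
and by dominated convergence, the continuity of $h_j^{s,\ba}$.

In $T_{\rho^2\omega,0}(\bh^{s,\ba})$ we have $\sum_jt_j=-\omega(\rho x_1,\rho x_2)$.
By \eqref{eq:ell}, the three arguments $t_j+\ell_j(\rho x_j)$ then add up to
$-\omega(a_1+\rho x_1,a_2+\rho x_2)$. Integrating in $t_1,t_2$, we obtain
\[
T_{\rho^2\omega,0}(\bh^{s,\ba})
=\A^{-2d}\int_{\Lambda_{2d}}u(\ba+\rho\bx)\prod_jg_j(x_j)\,dx_1\,dx_2
=\norm{\bg}\,U(s,\ba).\qedhere
\]
\end{proof}

\section{Some matrix algebra}

It remains to match $\cG_\sigma(\eps)$ with Definition~\ref{def:diffuse}. As in
\cite[\S10]{christH}, this uses only the normal form of an antisymmetric matrix.

\begin{lemma}\label{lem:matrix}
There is $C=C(\bp)\ge1$ such that every triple in $\cG_\sigma(\eps)$ is
$\bp$--compatible and $C\eps$--diffuse.
\end{lemma}

\begin{proof}
It suffices to consider $\bG^{L,b}$ with $(1+|b|)\norm{\sigma_L}\le\eps$. Choose an
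orthonormal basis $v_1,\dots,v_{2d}$ such that $\sigma_L(v_i,v_{i+d})=\lambda_i>0$
for $i\le d$, while $\sigma_L(v_i,v_k)=0$ if $|i-k|\ne d$. Put
$\lambda_{i+d}=\lambda_i$. The matrix $S$ with columns $\lambda_i^{-1/2}L^{-1}v_i$
is symplectic, and $M=LS$ has orthogonal columns $\lambda_i^{-1/2}v_i$. Hence
$\norm{M^{-1}}^2=\max_i\lambda_i\le\norm{\sigma_L}$. So $\bG^{M,b}$ has the form
displayed in Definition~\ref{def:diffuse}, with $a=1$ and with $C\eps$ in place of
$\eps$. Finally, $G_j^{L,b}(x,t)=G_j^{M,b}(S^{-1}x,t)$.
\end{proof}

\end{document}
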